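\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\ue}{u_\eps}
\newcommand{\ve}{v_\eps}
\newcommand{\we}{w_\eps}
\newcommand{\Fe}{F_\eps}

\begin{document}
\title{A short proof of migration-driven benefit\\ in a two-species nutrient taxis system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two populations consume the same nutrient, and only one of them can move. Krzy\.zanowski, Winkler and Wrzosek
showed that if food is scarce, a motile population that starts out unevenly distributed improves its position
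relative to the sessile one, in the sense of logarithmic averages and whatever the rates of growth and uptake.
We derive their theorem from a single differential inequality for the relative entropy of the heat flow with respect
to the motile density. The argument also removes a hypothesis on the initial nutrient gradient, works in every
smoothly bounded domain, and identifies the size of the gain.
\end{abstract}

\section{Introduction}
This note is concerned with the advantage that a population can draw from motility when it competes for a
resource which is not replenished. Let $u$ be the density of a species that diffuses and is attracted by a nutrient
of concentration $w$, and let $v$ be the density of a sessile competitor. In normalized form, the model of
Krzy\.zanowski, Winkler and Wrzosek \cite{KWW} reads
\begin{equation}\label{0}
\left\{\begin{array}{ll}
u_t=D\Delta u-\chi\nabla\cdot(u\nabla w)+uw, & x\in\Omega,\ t>0,\\[1mm]
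v_t=\alpha vw, & x\in\Omega,\ t>0,\\[1mm]
w_t=\Delta w-\beta uw-\gamma vw, & x\in\Omega,\ t>0,\\[1mm]
\frac{\partial u}{\partial\nu}=\frac{\partial w}{\partial\nu}=0, & x\in\pO,\ t>0,\\[1mm]
(u,v,w)(x,0)=(u_0,v_0,w_0)(x),\qquad & x\in\Omega.
\end{array}\right.
\end{equation}
Throughout, $\Omega\subset\R^n$, $n\ge1$, is a bounded domain with smooth boundary, the parameters
$D,\chi,\alpha,\beta,\gamma$ are positive, and as in \cite{KWW} we assume that
\begin{equation}\label{init}
u_0\in C^0(\bom),\quad v_0\in W^{2,\infty}(\Omega)\quad\mbox{and}\quad w_0\in W^{1,\infty}(\Omega)
\quad\mbox{are positive in }\bom.
\end{equation}

The one-species relatives of (\ref{0}) have been studied extensively. In the absence of proliferation, bounded classical
solutions were obtained for small $w_0$ in \cite{Tao}, and eventually smooth weak solutions for large data in convex
three-dimensional domains in \cite{TW}. Classical solvability for large data is the subject of the recent
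preprint \cite{SWY}, and proliferation supported by the nutrient is treated in \cite{Win17}.

With two species, the question is which of them prevails. For spatially constant solutions we have
$(\ln\frac vu)_t=(\alpha-1)w$, so that the growth rates decide. The main result of \cite{KWW} shows that this is no
longer so if $u_0$ is not constant. For $n\le5$ and convex $\Omega$, a global weak solution of (\ref{0}) is constructed
there as an a.e.~limit of solutions to regularized problems. Then \cite[Theorem 1.2]{KWW} provides
$C>0$ and $T>0$, and for each $M>0$ some $\sigma>0$, such that under the conditions
\begin{equation}\label{small}
\io\frac{|\nabla w_0|^2}{w_0}\le M\qquad\mbox{and}\qquad\|w_0\|_{L^\infty(\Omega)}\le\sigma
\end{equation}
this solution satisfies
\begin{equation}\label{benefit}
\ln\frac{v(\cdot,t)}{u(\cdot,t)}\in L^1(\Omega)\quad\mbox{and}\quad
I(t):=\io\ln\frac{v(\cdot,t)}{u(\cdot,t)}\le\io\ln\frac{v_0}{u_0}-C\qquad\mbox{for a.e. }t>T.
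\end{equation}
The original proof, which is the only one we know of, rests on the idea that for small $w_0$ the density $u$ should be
close to the solution $U\in C^0(\bom\times[0,\infty))\cap C^{2,1}(\bom\times(0,\infty))$ of
\begin{equation}\label{H}
U_t=D\Delta U\ \mbox{ in }\Omega\times(0,\infty),\qquad
\frac{\partial U}{\partial\nu}=0\ \mbox{ on }\pO\times(0,\infty),\qquad U(\cdot,0)=u_0.
\end{equation}
This closeness is established indirectly. A quasi-energy functional and a Lyapunov functional give compactness of
$u$ and $\ln u$ as $w_0\to0$, and a uniqueness theorem for generalized solutions of (\ref{H}) identifies the limit.
An argument by contradiction involving Egorov's theorem then yields a time at which $\io\ln u$ has increased, and the
Lyapunov functional carries part of this increase over to later times.

We keep the comparison with $U$, but carry it out directly by differentiating $\io U\ln\frac Uu$. The computation is the
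familiar relative entropy estimate for two Fokker--Planck equations with different drifts; see Bogachev,
R\"ockner and Shaposhnikov \cite{BRS}. What matters here is the order of the two densities. The choice
$\io u\ln\frac uU$ would produce the error term $\io u|\nabla w|^2$, whereas ours produces $\io U|\nabla w|^2$.
Since $U$ is bounded, the latter is controlled on the whole time axis by testing the nutrient equation with $w$.
Moreover, this entropy penalizes small values of $u$, which is what a lower bound for $\io\ln u$ requires.

\medskip\noindent
{\bf Main results.}\quad
By a \emph{limit solution} of (\ref{0}) we mean any a.e.~limit of solutions to the regularized problems used in
\cite{KWW}; see Definition \ref{def}. The solution to which \cite[Theorem 1.2]{KWW} refers is one of these by its
construction. Our first result compares limit solutions with the pair $(U,v_0)$, uniformly in time.

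\begin{theo}\label{theo1}
Let $u_0$ and $v_0$ be as in (\ref{init}). There exists $K>0$ such that for each $w_0$ as in (\ref{init}) with
$\|w_0\|_{L^2(\Omega)}\le1$, every limit solution of (\ref{0}) satisfies
\begin{equation}\label{close}
\io\Big|\ln\frac{u(\cdot,t)}{U(\cdot,t)}\Big|+\io\Big|\ln\frac{v(\cdot,t)}{v_0}\Big|
\le K\|w_0\|_{L^2(\Omega)}^{1/2}\qquad\mbox{for a.e. }t>0.
\end{equation}
\end{theo}

Up to a small error, $I$ therefore drops below its initial value by the amount
\begin{equation}\label{G}
G(t):=\io\ln U(\cdot,t)-\io\ln u_0,
\end{equation}
which depends only on $t$, $\Omega$, $D$ and $u_0$. This gives the theorem of Krzy\.zanowski, Winkler and Wrzosek in the
following form.

\begin{theo}\label{theo2}
Let $u_0$ and $v_0$ be as in (\ref{init}) with $u_0$ nonconstant, and let $T>0$. Then $G(T)>0$, and for each
$C\in(0,G(T))$ there exists $\sigma>0$ such that if $w_0$ is as in (\ref{init}) with
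$\|w_0\|_{L^\infty(\Omega)}\le\sigma$, then every limit solution of (\ref{0}) satisfies (\ref{benefit}).
\end{theo}

Theorem \ref{theo2} contains \cite[Theorem 1.2]{KWW}. Beyond it, the first condition in (\ref{small}) is dropped,
$T$ is arbitrary, and neither the dimension nor the shape of $\Omega$ is restricted. As in \cite{KWW}, nothing is claimed
about weak solutions that do not arise by approximation.

Both theorems are proved in Sections \ref{sect2} and \ref{sect3}, without using any result from \cite{KWW}.
The Appendix plays no role in these proofs. It shows that for small $\|w_0\|_{L^\infty(\Omega)}$, limit solutions exist
and are weak solutions in the present generality, so that the quasi-energy of \cite{KWW} is not needed for that
purpose either.

\section{Regularization and basic estimates}\label{sect2}
\subsection{Approximate problems and limit solutions}
We use the approximation scheme of \cite[Section 2.1]{KWW}. For $\eps\in(0,1)$, let $\Fe\in C^\infty([0,\infty))$ satisfy
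\begin{equation}\label{F1}
\Fe(0)=0\qquad\mbox{and}\qquad0\le\Fe'\le1,
\end{equation}
so that $0\le\Fe(s)\le s$. The further requirements that
\begin{equation}\label{F2}
\sup_{s\ge0}\big\{\Fe(s)+s\Fe'(s)\big\}<\infty\ \mbox{ for each }\eps
\qquad\mbox{and}\qquad\Fe'\nearrow1\ \mbox{ pointwise as }\eps\searrow0
\end{equation}
will be used only in the Appendix. An example is $\Fe(s)=\frac s{1+\eps s}$. The regularized problems are
\begin{equation}\label{0eps}
\left\{\begin{array}{l}
u_{\eps t}=\nabla\cdot\big(D\nabla\ue-\chi\ue\Fe'(\ue)\nabla\we\big)+\Fe(\ue)\we,\\[1mm]
v_{\eps t}=\alpha\ve\we,\\[1mm]
w_{\eps t}=\Delta\we-\beta\Fe(\ue)\we-\gamma\ve\we
\end{array}\right.
\qquad\mbox{in }\Omega\times(0,\infty),
\end{equation}
with the boundary and initial conditions from (\ref{0}). A \emph{solution} of (\ref{0eps}) will always mean a classical
solution whose components are continuous and positive in $\bom\times[0,\infty)$, with
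$\ue,\we\in C^{2,1}(\bom\times(0,\infty))$.

\begin{defi}\label{def}
A triple $(u,v,w):\Omega\times(0,\infty)\to[0,\infty)^3$ is a \emph{limit solution} of (\ref{0}) if along some sequence
$\eps=\eps_j\searrow0$ there are solutions of (\ref{0eps}) such that $(\ue,\ve,\we)\to(u,v,w)$
a.e.~in $\Omega\times(0,\infty)$.
\end{defi}

\subsection{Bounds in terms of the initial food supply}
The nutrient present at the outset limits both the growth of the two populations and the size of the tactic drift.
The bounds (\ref{mass}) and (\ref{gradw}) below also appear in \cite{KWW}. We write $\kappa:=\gamma\min_{\bom}v_0>0$.

\begin{lem}\label{lem_basic}
For each solution of (\ref{0eps}) and all $t>0$,
\begin{align}
\io\ue(\cdot,t)-\io u_0&\le\frac1\beta\io w_0,\label{mass}\\
\io\Big|\ln\frac{\ve(\cdot,t)}{v_0}\Big|&\le\frac\alpha\kappa\io w_0,\label{logv}\\
\int_0^t\io|\nabla\we|^2&\le\frac12\io w_0^2.\label{gradw}
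\end{align}
\end{lem}
\begin{proof}
Integrating the three equations over $\Omega$ shows that $\beta\io\ue+\frac\gamma\alpha\io\ve+\io\we$ is constant in time.
Hence
\[
\beta\io\big(\ue(\cdot,t)-u_0\big)+\frac\gamma\alpha\io\big(\ve(\cdot,t)-v_0\big)\le\io w_0.
\]
Both summands on the left are nonnegative, because $\frac d{dt}\io\ue=\io\Fe(\ue)\we\ge0$ and $v_{\eps t}\ge0$.
This gives (\ref{mass}), and also (\ref{logv}), since
$0\le\ln\frac{\ve}{v_0}\le\frac{\ve-v_0}{v_0}\le\frac\gamma\kappa(\ve-v_0)$.
Testing the third equation with $\we$ yields $\frac12\frac d{dt}\io\we^2+\io|\nabla\we|^2\le0$, and thus (\ref{gradw}).
\end{proof}

\section{Comparison with the heat flow}\label{sect3}
\subsection{A relative entropy inequality}
By the maximum principle and conservation of mass, the solution of (\ref{H}) satisfies
\begin{equation}\label{U}
0<m_-:=\min_{\bom}u_0\le U\le m_+:=\max_{\bom}u_0\qquad\mbox{and}\qquad\io U(\cdot,t)=\io u_0\quad\mbox{for all }t>0.
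\end{equation}
We measure the distance between $\ue$ and $U$ by means of the nonnegative function
\[
\Phi(\xi):=\xi-1-\ln\xi,\qquad\xi>0.
\]
The following lemma is the main step of the proof.

\begin{lem}\label{lem_ent}
For each solution of (\ref{0eps}) and all $t>0$,
\begin{equation}\label{ent}
\io\Phi\Big(\frac{\ue(\cdot,t)}{U(\cdot,t)}\Big)\le E:=\frac1{m_-}\bigg\{\frac1\beta\io w_0+\frac{\chi^2m_+}{8D}\io w_0^2\bigg\}.
\end{equation}
\end{lem}
\begin{proof}
Let $z:=\ln\frac U{\ue}$, so that
\[
\nabla\frac U{\ue}=\frac U{\ue}\nabla z\qquad\mbox{and}\qquad\nabla U-\frac U{\ue}\nabla\ue=U\nabla z.
\]
Using $\io U_t=0$ and integrating by parts, for $t>0$ we obtain
\begin{align*}
\frac d{dt}\io Uz&=\io U_tz-\io\frac U{\ue}u_{\eps t}\\
&=-D\io\nabla U\cdot\nabla z+\io\frac U{\ue}\nabla z\cdot\big(D\nabla\ue-\chi\ue\Fe'(\ue)\nabla\we\big)
-\io\frac U{\ue}\Fe(\ue)\we\\
&\le-D\io U|\nabla z|^2-\chi\io U\Fe'(\ue)\nabla z\cdot\nabla\we\\
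&\le\frac{\chi^2}{4D}\io U|\nabla\we|^2,
\end{align*}
by (\ref{F1}) and Young's inequality. As $z$ is continuous in $\bom\times[0,\infty)$ with $z(\cdot,0)=0$,
it follows from (\ref{U}) and (\ref{gradw}) that
\[
\io Uz\le\frac{\chi^2m_+}{8D}\io w_0^2\qquad\mbox{for all }t>0.
\]
Since $U\Phi(\frac{\ue}U)=\ue-U+Uz$ and $\Phi\ge0$, we conclude from (\ref{U}) and (\ref{mass}) that
\[
m_-\io\Phi\Big(\frac{\ue}U\Big)\le\io\ue-\io u_0+\io Uz\le\frac1\beta\io w_0+\frac{\chi^2m_+}{8D}\io w_0^2.\qedhere
\]
\end{proof}

\subsection{Controlling the logarithms. Proof of Theorem \ref{theo1}}
To turn (\ref{ent}) into an $L^1$ bound, we use an elementary inequality.

\begin{lem}\label{lem_phi}
For all $\xi>0$ we have $|\ln\xi|\le\Phi(\xi)+\sqrt{2\Phi(\xi)}$.
\end{lem}
\begin{proof}
If $\xi=e^s$ with $s\ge0$, then $\Phi(\xi)=e^s-1-s\ge\frac{s^2}2$ and $|\ln\xi|=s$.
If $\xi=1-r$ with $r\in(0,1)$, then $\Phi(\xi)=-r-\ln(1-r)\ge\frac{r^2}2$ and $|\ln\xi|=\Phi(\xi)+r$.
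\end{proof}

The resulting estimate has nonnegative integrands, and so it survives a.e.~convergence.

\begin{proof}[Proof of Theorem \ref{theo1}]
Lemmata \ref{lem_ent} and \ref{lem_phi}, the Cauchy--Schwarz inequality and (\ref{logv}) show that each solution of
(\ref{0eps}) satisfies
\begin{equation}\label{explicit}
\io\Big|\ln\frac{\ue(\cdot,t)}{U(\cdot,t)}\Big|+\io\Big|\ln\frac{\ve(\cdot,t)}{v_0}\Big|
\le E+\sqrt{2|\Omega|E}+\frac\alpha\kappa\io w_0\qquad\mbox{for all }t>0.
\end{equation}
If $\rho:=\|w_0\|_{L^2(\Omega)}\le1$, then $\io w_0\le|\Omega|^{1/2}\rho$ and $\io w_0^2\le\rho\le\rho^{1/2}$.
The right-hand side of (\ref{explicit}) is therefore at most $K\rho^{1/2}$, with $K$ independent of $w_0$, $\eps$ and $t$.

Now let $(u,v,w)$ and $(\eps_j)$ be as in Definition \ref{def}. By Fubini's theorem, for a.e.~$t>0$ we have
$u_{\eps_j}(\cdot,t)\to u(\cdot,t)$ and $v_{\eps_j}(\cdot,t)\to v(\cdot,t)$ a.e.~in $\Omega$. For such $t$,
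Fatou's lemma gives (\ref{close}), with the convention $|\ln0|=\infty$. In particular, $u(\cdot,t)$ and $v(\cdot,t)$ are
positive a.e.~in $\Omega$.
\end{proof}

\subsection{The gain due to diffusion. Proof of Theorem \ref{theo2}}
It remains to observe that the heat flow raises the logarithmic average of any nonconstant profile.

\begin{lem}\label{lem_G}
The function $G$ from (\ref{G}) is nondecreasing. If $u_0$ is not constant, then $G(T)>0$ for all $T>0$.
\end{lem}
\begin{proof}
By (\ref{U}), $G$ is continuous on $[0,\infty)$ with $G(0)=0$, and testing (\ref{H}) with $\frac1U$ gives
$G'(t)=D\io\frac{|\nabla U|^2}{U^2}\ge0$ for $t>0$. If $G(T)=0$, then $U(\cdot,t)$ is constant for each $t\in(0,T)$.
Letting $t\searrow0$, we find that $u_0$ is constant.
\end{proof}

The main result now follows by splitting $\ln\frac vu$ into four terms.

\begin{proof}[Proof of Theorem \ref{theo2}]
By Lemma \ref{lem_G}, $G(t)\ge G(T)>0$ for all $t>T$. Given $C\in(0,G(T))$, we take $K$ from Theorem \ref{theo1},
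choose $\rho_0\in(0,1]$ such that $K\rho_0^{1/2}\le G(T)-C$, and let $\sigma:=|\Omega|^{-1/2}\rho_0$.
If $\|w_0\|_{L^\infty(\Omega)}\le\sigma$, then $\|w_0\|_{L^2(\Omega)}\le\rho_0$. By Theorem \ref{theo1}, for a.e.~$t>0$ all
terms on the right of
\[
\ln\frac vu=\ln\frac{v_0}{u_0}-\ln\frac U{u_0}+\ln\frac v{v_0}-\ln\frac uU
\]
belong to $L^1(\Omega)$, and
\begin{equation}\label{twosided}
\bigg|I(t)-\io\ln\frac{v_0}{u_0}+G(t)\bigg|\le K\|w_0\|_{L^2(\Omega)}^{1/2}.
\end{equation}
Consequently,
\[
I(t)\le\io\ln\frac{v_0}{u_0}-G(T)+K\rho_0^{1/2}\le\io\ln\frac{v_0}{u_0}-C\qquad\mbox{for a.e. }t>T.\qedhere
\]
\end{proof}

The proof shows that smallness of $w_0$ in $L^2(\Omega)$ is sufficient. Since (\ref{twosided}) is two-sided and $G$ is
continuous, it also shows that no $C>G(T)$ is admissible in Theorem \ref{theo2}. Finally, as (\ref{F2}) has not been
used, we may take $\Fe(s)=s$, so that both theorems also hold for every positive global classical solution of (\ref{0}).

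\section{Appendix}
\subsection{Solvability of the approximate problems}
For completeness we recall the standard construction of solutions to (\ref{0eps}). Fix $q>\max\{n,2\}$.
On bounded time intervals, the Neumann heat semigroup satisfies (cf.~\cite[Lemma 1.3]{Win10})
\begin{equation}\label{sg}
\begin{array}{c}
\|e^{t\Delta}\phi\|_{W^{1,q}(\Omega)}\le c\|\phi\|_{W^{1,q}(\Omega)},\qquad
\|e^{t\Delta}\phi\|_{W^{1,q}(\Omega)}\le ct^{-\frac12}\|\phi\|_{L^q(\Omega)},\\[2mm]
\|e^{t\Delta}\nabla\cdot\psi\|_{L^\infty(\Omega)}\le ct^{-\frac12-\frac n{2q}}\|\psi\|_{L^q(\Omega)}.
\end{array}
\end{equation}

\begin{prop}\label{prop_eps}
For each $\eps\in(0,1)$, problem (\ref{0eps}) has a solution. Every solution satisfies
\begin{equation}\label{infty}
\we\le\|w_0\|_{L^\infty(\Omega)}e^{-\kappa t}\qquad\mbox{and}\qquad
v_0\le\ve\le v_0\,e^{\frac\alpha\kappa\|w_0\|_{L^\infty(\Omega)}}.
\end{equation}
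\end{prop}
\begin{proof}
Extend $\Fe(s)$ and $s\Fe'(s)$ by zero for $s<0$; the extensions are bounded and locally Lipschitz.
Let $X:=C^0(\bom)\times C^0(\bom)\times W^{1,q}(\Omega)$. As the singularities in (\ref{sg}) are integrable, the
variation-of-constants formulae for (\ref{0eps}) define a contraction on a ball in $C^0([0,\tau];X)$, with $\tau>0$
depending on the data only through their norm in $X$. We obtain a mild solution, which can be continued as long as it
stays bounded in $X$.

Testing the first equation with the negative part of $\ue$ shows that $\ue\ge0$. The third equation is linear in $\we$
with a continuous coefficient, so that $\we>0$. Hence $\ve=v_0\exp(\alpha\int_0^t\we)\ge v_0$ and
$w_{\eps t}\le\Delta\we-\kappa\we$, which gives (\ref{infty}). Thus $w_{\eps t}-\Delta\we$ is bounded. On bounded time
intervals, (\ref{sg}) now bounds $\we$ in $W^{1,q}(\Omega)$, and then, by (\ref{F2}), $\ue$ in $L^\infty(\Omega)$.
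The solution is therefore global.

Parabolic H\"older estimates for $\ue$ and $\we$, followed by Schauder estimates first for $\we$ and then for $\ue$
(\cite{LSU}), show that it is classical. Finally, $\ue$ is positive for small $t$ by continuity, and thereafter by the
comparison principle.
\end{proof}

\subsection{Existence of limit solutions when food is scarce}
As in \cite[Definition 2.1]{KWW}, a \emph{global weak solution} of (\ref{0}) is a triple of nonnegative functions such that
$u$, $\nabla u$, $v$, $\nabla w$ and $u\nabla w$ are locally integrable and $w$ is locally bounded in
$\bom\times[0,\infty)$, and such that for all $\varphi\in C_0^\infty(\bom\times[0,\infty))$,
\begin{equation}\label{weak}
\begin{aligned}
\io u_0\varphi(\cdot,0)+\int_0^\infty\!\!\io\big\{u\varphi_t-(D\nabla u-\chi u\nabla w)\cdot\nabla\varphi+uw\varphi\big\}&=0,\\
\io v_0\varphi(\cdot,0)+\int_0^\infty\!\!\io\big\{v\varphi_t+\alpha vw\varphi\big\}&=0,\\
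\io w_0\varphi(\cdot,0)+\int_0^\infty\!\!\io\big\{w\varphi_t-\nabla w\cdot\nabla\varphi-(\beta u+\gamma v)w\varphi\big\}&=0.
\end{aligned}
\end{equation}
For small $w_0$, such solutions can be obtained from one weighted $L^2$ estimate. We take the idea of a weight depending
on $w$ from Tao \cite{Tao} and, like Heihoff \cite{Hei}, retain the dissipated term that controls the tactic flux.

\begin{prop}\label{prop_ex}
There exists $\sigma_1=\sigma_1(D,\chi)>0$ such that if (\ref{init}) holds with $\|w_0\|_{L^\infty(\Omega)}\le\sigma_1$,
then (\ref{0}) has a limit solution, and every limit solution is a global weak solution.
\end{prop}
\begin{proof}
Let $k:=1+\frac{4\chi^2}D$ and $h(s):=1+ks^2$, and choose $\sigma_1>0$ so small that
\[
h\le2,\qquad(D+1)h'\le2\chi\qquad\mbox{and}\qquad2\chi h'\le k\qquad\mbox{on }[0,\sigma_1].
\]
By (\ref{infty}), $0<\we\le\sigma_1$. We evaluate $h,h',h''$ at $\we$ and $\Fe,\Fe'$ at $\ue$. Integrating by parts and
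dropping the nonpositive contribution of the consumption terms, we find that
\begin{align*}
\frac d{dt}\io\ue^2h\le{}&-2D\io h|\nabla\ue|^2+2\io\big\{\chi\Fe'h-(D+1)h'\big\}\ue\nabla\ue\cdot\nabla\we\\
&-\io\big\{h''-2\chi\Fe'h'\big\}\ue^2|\nabla\we|^2+2\io\ue\Fe\we h.
\end{align*}
The first expression in braces is a difference of two numbers in $[0,2\chi]$. By Young's inequality, the term containing it
is thus at most $D\io|\nabla\ue|^2+\frac{4\chi^2}D\io\ue^2|\nabla\we|^2$. The second expression in braces is at least $k$.
As $h\ge1$ and $\Fe\le\ue$, it follows that
\[
\frac d{dt}\io\ue^2h+D\io|\nabla\ue|^2+\io\ue^2|\nabla\we|^2\le2\sigma_1\io\ue^2h\qquad\mbox{for all }t>0.
\]

Let $\tau>0$. By Gronwall's lemma, (\ref{gradw}) and (\ref{infty}), $\ue$ is bounded in $L^\infty((0,\tau);L^2(\Omega))$,
both $\ue$ and $\we$ are bounded in $L^2((0,\tau);W^{1,2}(\Omega))$, and $\ue\nabla\we$ is bounded in
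$L^2(\Omega\times(0,\tau))$, all uniformly in $\eps$. By (\ref{0eps}) and (\ref{F1}), $u_{\eps t}$ and $w_{\eps t}$ are then bounded in
$L^2((0,\tau);(W^{1,2}(\Omega))^\star)$. The Aubin--Lions lemma \cite{Sim} shows that $(\ue)$ and $(\we)$ are relatively
compact in $L^2(\Omega\times(0,\tau))$, and hence so is the family of the functions $\ln\ve=\ln v_0+\alpha\int_0^t\we$.

In view of (\ref{infty}), every sequence $\eps_j\searrow0$ therefore has a subsequence along which
$(\ue,\ve,\we)\to(u,v,w)$ a.e.~and in $L^2_{loc}(\bom\times[0,\infty))$, with $\nabla\ue\rightharpoonup\nabla u$ and
$\nabla\we\rightharpoonup\nabla w$ in the same space. By (\ref{F2}) and Dini's theorem, $\Fe'\to1$ locally uniformly,
so that $\Fe(\ue)$ and $\ue\Fe'(\ue)$ converge to $u$ a.e. Since they lie between $0$ and $\ue$, they also converge in
$L^2_{loc}(\bom\times[0,\infty))$. Each nonlinear term in the weak form of (\ref{0eps}) is thus a product of a strongly
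and a weakly convergent factor in this space, and (\ref{weak}) follows. This proves both assertions.
\end{proof}

These solutions also have the regularity listed in \cite[Theorem 1.1]{KWW}. Indeed, $v$ and $w$ are bounded, we have
$u\in L^\infty_{loc}([0,\infty);L^2(\Omega))\cap L^2_{loc}([0,\infty);W^{1,2}(\Omega))$, and the $L^2$ theory of the heat
equation gives $w\in L^2_{loc}([0,\infty);W^{2,2}(\Omega))$. The Gagliardo--Nirenberg inequality then yields
$u\in L^{2(n+2)/n}_{loc}(\bom\times[0,\infty))$ and $w\in L^4_{loc}([0,\infty);W^{1,4}(\Omega))$.

\end{document}
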